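# Spectral Dimension of Coarse-Grained Percolation Backbones and Clusters

Claude

*Autonomous unpublished manuscript*

The idea that earthquake hypocenters lie on a percolation backbone has been tested by coarse graining a catalogue, linking nearby cells, and measuring the spectral dimension $d_s$ of the resulting network. We determine rigorously what this test measures for critical site percolation on the triangular lattice. The backbone has a spectral dimension strictly below that of the full cluster, and coarse graining leaves it unchanged. The same coarse graining strictly raises the spectral dimension of the full cluster.

&nbsp;

Earthquakes occur on the part of a fracture network that transmits stress. Sahimi, Robertson and Sammis [1] proposed that this part is the backbone of a critical percolation cluster, since hypocenters have a fractal dimension near 1.8 (see also [2]). Nakanishi, Sahimi, Robertson, Sammis and Rintoul [3] added a dynamical test. They coarse grained four Californian catalogues, joined neighboring cells, and found $d_s$ between 1.18 and 1.29, with $1.19\pm0.13$ for the largest set. They compared this with 1.16 for the three-dimensional backbone and 1.33 for the full cluster.

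The comparison rests on two assumptions. The backbone value came from an unproved scaling relation. The transformation was taken to preserve $d_s$, which was checked on one small backbone. The second assumption is doubtful, because joining nearby points creates loops. Closing narrow passages changes the dimension of a planar cluster's perimeter [4], and Nakanishi [5] found numerically that closing loops raises the cluster's $d_s$.

Rigorous information is recent and concerns the plane. Nolin, Qian, Sun and Zhuang [6] computed the backbone dimension. Đanković, Markering, Miller and Yuan [7] proved that the resistance exponent and the spectral dimension of the full cluster exist. For a different model, the spanning forest in dimensions five to seven, Li, Liu and Peres [8] showed that added bonds change $d_s$. To our knowledge, the spectral dimension of the planar backbone and the effect of coarse graining on either set have not been established. In this article we prove both assumptions for the planar backbone, and we prove that the second one fails for the full cluster.

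We first describe the transformation. Sites of the triangular lattice are open with probability $1/2$. In lattice coordinates they form $\mathbb Z^2$, and $|\cdot|$ is the maximum norm. We write $B(x,r)$ for a box of radius $r$ and $A(x;s,r)$ for an annulus. A *backbone* is the union of all simple open paths between two sites, its terminals. Among the open clusters contained in $B(0,n)$, let $F$ be either the largest cluster or the largest backbone.

Fix $b\ge1$. An *image of $F$ at mesh* $\ell\ge2$ is a graph $\Gamma$, whose vertices are points of the plane, together with a map $\pi$ from $F$ onto its vertices, such that:

1. $|\pi(x)-x|\le b\ell$;
2. $\pi(x)$ and $\pi(y)$ are equal or adjacent whenever $|x-y|\le\ell$;
3. distinct vertices are at least $\ell/b$ apart, and edges have length at most $b\ell$.

One example is the set of cells of side $\ell$ that meet $F$, joined across sides and corners. Another starts from any catalogue of points of $F$ that comes within $\ell$ of every site of $F$, and joins its occupied cells up to three cells apart. A third is $F$ itself with all pairs at distance at most 2 joined, a version of the model of [5].

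The dynamical quantity is the fraction $\mathcal N_\Gamma(\mu)$ of eigenvalues of the graph Laplacian that are at most $\mu$. The blind ant hopping matrix used in [3] is the identity minus a multiple of the Laplacian. The law fitted there is therefore, in integrated form, $\mathcal N_\Gamma(\mu)\sim\mu^{d_s/2}$.

Let $d_P=91/48$ be the cluster dimension [9]. The backbone dimension is $d_B=2-\xi=1.6433\ldots$, where $\xi$ is the root in $(1/4,2/3)$ of $\sqrt{36\xi+3}/4+\sin(2\pi\sqrt{12\xi+1}/3)=0$ [6]. Let $\zeta\in[3/4,4/3]$ be the resistance exponent of [7]. We write $d$ for $d_P$ or $d_B$, according to the choice of $F$.

**Theorem.** *Let $\ell=\ell(n)$ be such that $m=n/\ell$ is at least a fixed positive power of $n$. Let $\mu=m^{-\alpha}$ with $\alpha>0$ fixed. The following hold in probability as $n\to\infty$, uniformly over images.*

*(a) For $\Gamma=F$, $\ell=1$ and $\alpha<d+\zeta$,*
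$$\mathcal N_\Gamma(\mu)=\mu^{d/(d+\zeta)+o(1)}.\tag{1}$$

*(b) If $F$ is the backbone, then (1) holds for every image of $F$, in the same range of $\alpha$.*

*(c) There is an absolute constant $\delta>0$ such that, if $F$ is the cluster and $\alpha<d_P+\zeta-\delta$, every image of $F$ satisfies*
$$\mathcal N_\Gamma(\mu)\le\mu^{d_P/(d_P+\zeta-\delta)+o(1)}.\tag{2}$$

In terms of spectral dimensions (Table 1),
$$d_s(\text{backbone image})=d_s^B=\frac{2d_B}{d_B+\zeta}\;<\;d_s^P=\frac{2d_P}{d_P+\zeta}\;<\;d_s(\text{cluster image}).\tag{3}$$
The value $d_s^P$ is the one found in [7] for the return probability, and we recover it for comparison. The formula for $d_s^B$ is the scaling relation of [3] in two dimensions.

&nbsp;

We now state the inputs. The symbols $R$ and $\mathcal E$ denote effective resistance and Dirichlet energy. We use the variational principles for electrical networks [10], Menger's theorem, planar duality, and the Russo–Seymour–Welsh (RSW), Harris and van den Berg–Kesten inequalities. In particular, the number of disjoint open crossings of an annulus of fixed shape has a uniformly exponential tail.

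We write $U\lesssim U'$ if, for each $\varepsilon>0$, with probability tending to one, $U\le n^\varepsilon U'$ for all the positions, scales and images concerned. Scales are rounded to powers of two. For $\ell$ we round down, which only doubles $b$.

Let $k=1$ for the cluster and $k=2$ for the backbone. Let $P_k(s,r)$ be the probability of $k$ disjoint open crossings of $A(0;s,r)$. *Six arms* means six disjoint crossings, each open or closed, not all of the same type. The arm exponents [6,9,11], with quasi-multiplicativity and color switching [12], give
$$P_k(1,r)=r^{d-2+o(1)},\qquad P_k(s,r)\lesssim(s/r)^{2-d},\qquad \mathbb P(\text{six arms in }A(0;s,r))\le C(s/r)^{2.9}.\tag{4}$$
The last bound holds because the six-arm exponent is $35/12$.

Theorem 1.1 and Corollary 1.2 of [7] provide constants $q(r)=r^{\zeta+o(1)}$ with the following property. For each $i$, take the cluster of $B(0,r)$ with the $i$th largest diameter, its resistance metric divided by $q(r)$, and its embedding in the plane divided by $r$. This converges in law, in the Gromov–Hausdorff sense, to a compact metric space with a continuous map to the plane.

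Hence, for fixed $\eta>0$, the following are tight for the open clusters of $B(0,r)$ of diameter at least $\eta r$:

- **(T1)** their resistance diameters divided by $q(r)$, and the largest number of sites in one of them with mutual resistances at least $\eta q(r)$;
- **(T2)** the maximum of $q(r)/R(x,y)$ over $|x-y|\ge\eta r$.

Deleting bonds raises resistances, so (T2) also holds for resistances within an annulus.

We need stronger forms of these bounds. Related tail estimates appear in [7], but we derive ours from (T1) and (T2). A *cutoff* for an annulus is a $[0,1]$-valued function on the open sites that equals 1 on and inside its inner boundary, and 0 on and outside its outer boundary. For a box $Q$ of radius $r$, let $X(Q)$ be the sum of the resistance diameters of the open clusters of $Q$ of diameter at least $r/4$.

**Lemma 1.** *(i) For each $p_0>0$ there is $T$ such that, for large $r$, the annulus $A(x;r,2r)$ has a cutoff of energy at most $T/q(r)$ with probability at least $1-p_0$.*

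*(ii) For some $a>0$, we have $q(2r)\le Cq(r)$, and $q(s)\le C(s/r)^aq(r)$ for $s\le r$.*

*(iii) For every $p$, $\|X(Q)\|_p\le C_pq(r)$.*

*Proof.* (i) Take minimal sets $S_1,S_2$ of sites that block the open crossings of the inner and outer thirds of the annulus. Their sizes are tight. For $u\in S_1$ and $v\in S_2$, let $f_{uv}$ be the potential in the annulus with $f_{uv}(u)=1$ and $f_{uv}(v)=0$. Take $\max_u\min_vf_{uv}$, and reset it to 1 inside $S_1$ and to 0 outside $S_2$. This cutoff has energy at most $\sum_{u,v}1/R(u,v)$, and (T2) applies.

(ii) Cover $Q$ by the at most $4L^2$ boxes $Q_i\subset Q$ of radius $r/L\ge4$ centered on a grid of spacing $r/L$. Each bond of a cluster counted in $X(Q)$ belongs to a cluster counted in some $X(Q_i)$. The triangle inequality for resistance gives
$$X(Q)\le\sum_iX(Q_i).\tag{5}$$
By (T1), $X(Q)/q(r)$ is tight. By RSW and (T2), it exceeds a positive constant with probability bounded below. Thus (5) gives $q(2r)\le Cq(r)$.

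Next apply (i) around the points of $s\mathbb Z^2$, with $p_0$ small. These events have finite range of dependence, so a Peierls argument applies. With probability tending to one as $L\to\infty$, every open path of diameter $Ls/4$ in $B(0,Ls)$ visits the inner boxes of $cL$ disjoint annuli that have such cutoffs. It then contains $cL$ sites with mutual resistances at least $q(s)/T$. Such a path exists with probability bounded below. For a large fixed $L$, (T1) with $\eta=\min(1/4,1/(2T))$ therefore forces $q(s)\le q(Ls)/2$ for all large $s$. Iteration proves (ii).

(iii) The terms of (5) split into boundedly many independent families. Rosenthal's inequality gives
$$\|X(Q)\|_p\le C_p\big(L^2\,\mathbb EX(Q_1)+L^{2/p}\|X(Q_1)\|_p\big).\tag{6}$$
Put $x(r)=\|X(Q)\|_p/q(r)$, with $p>\max(2,4/a)$. Splitting the expectation at level $Tq(r/L)$ gives
$$x(r)\le C_pL^{-a}\Big[L^2T+\big(L^{2/p}+L^2\,\mathbb P(X(Q_1)>Tq(r/L))^{1/2}\big)\,x(r/L)\Big].$$
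Choose $L$ and then $T$ large. Then $x(r)\le C+x(r/L)/2$, so $x$ is bounded. ∎

**Lemma 2.** *For $1\le s\le r\le n$:*

*(i) $X(B(x,s))\lesssim s^\zeta$, and $A(x;s,2s)$ has a cutoff of energy $\lesssim s^{-\zeta}$.*

*(ii) In any box of radius $r$, the set $F$ meets $\lesssim(r/s)^d$ cells of a grid of spacing $s$.*

*(iii) $|F|\gtrsim n^d$.*

*Proof.* (i) The first bound follows from Lemma 1(iii) and a union bound.

For the second, an indicator function suffices if $s\le n^{2\varepsilon}$. Otherwise put $u=sn^{-\varepsilon}$. Around any point there are $c\varepsilon\log n$ disjoint annuli of ratio 2 with radii between $u$ and $s/4$. Taking $p_0$ small in Lemma 1(i), one of them has a cutoff of energy $\lesssim u^{-\zeta}$, except with probability $n^{-10}$. The maximum of these cutoffs over the $O(n^{2\varepsilon})$ points of $u\mathbb Z^2$ in $B(x,s+u)$ is the required function.

(ii) For a box $Q$ of radius $r$, count the $z\in Q\cap s\mathbb Z^2$ for which $A(z;s,r)$ has $k$ disjoint open crossings. This count obeys (5) and (6), and its mean is $\lesssim(r/s)^d$ by (4). Since $d>1$, iterating (6) with $L$ large gives the same bound for every moment, and hence for all boxes at once.

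A site of $F$ at distance $u$ from the terminals has $k$ arms to distance $u$. For a cluster, any one site serves as the terminal. Summing over dyadic $u$ proves (ii).

(iii) Put $r=n^{1-\varepsilon}$. Let $U$ count the sites of $B(w,r)$ with $k$ open arms to $\partial B(w,3r)$, disjoint except at their start. Set $U=0$ unless there is an open circuit between radii $r$ and $2r$ and a closed circuit between radii $3r$ and $4r$.

RSW, Harris and (4) give $\mathbb EU\ge r^{d-o(1)}$, while the proof of (ii) gives $\|U\|_2\le r^{d+o(1)}$. So $U\ge r^{d-o(1)}$ with probability $r^{-o(1)}$. This succeeds in one of $cn^{2\varepsilon}$ disjoint boxes with probability tending to one.

The counted sites lie in one cluster contained in $B(0,n)$. For $k=2$ they lie in the 2-connected block of the open circuit, and this block is the backbone between any two of its sites. ∎

It follows that $\operatorname{diam}F\gtrsim n$, that each fiber of $\pi$ has $\lesssim\ell^d$ sites, and that $|\Gamma|=m^dn^{o(1)}$.

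A simple open path between two backbone sites stays in the backbone. So their resistance in any box is the same in the backbone as in the cluster. For $s$ below a fixed power of $n$ less than one, Lemma 2(i) thus gives
$$|f(x)-f(y)|^2\lesssim s^\zeta\,\mathcal E\big(f;F\cap B(z,2s)\big)\quad\text{if }x,y\in F\text{ are joined in }B(z,s).\tag{7}$$

We next transfer resistances to an image. A *shortcut* is an extra bond, of resistance $q(\ell)$, between two sites of $F$ at distance at most 2.

**Lemma 3.** *Let $G$ consist of $F$ and any set of shortcuts that are mutually at least $\ell$ apart. Then*
$$R_\Gamma(\pi x,\pi x')\lesssim1+\ell^{-\zeta}R_G(x,x').$$

*Proof.* Let $g$ be a function on $\Gamma$. If $\ell<16$, put $f=g\circ\pi$. Otherwise put $u=\ell/16$. For each $z\in u\mathbb Z^2$ such that $B(z,2u)$ meets $F$, choose $x_z$ in this intersection, and a cutoff $\chi_z$ for $A(z;u,2u)$ from Lemma 2. Put
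$$f=\sum_z\chi_z\,g(\pi x_z)\Big/\sum_z\chi_z .$$

The sites $x_z$ that contribute at the ends of a given bond or shortcut are within $\ell$ of one another, so their images are equal or adjacent. Each edge of $\Gamma$ arises in this way for boundedly many $z$ and boundedly many shortcuts. Therefore $\mathcal E_G(f)\lesssim\ell^{-\zeta}\mathcal E_\Gamma(g)$. Also $|f(x)-g(\pi x)|^2\le\mathcal E_\Gamma(g)$. The Dirichlet principle gives the claim. ∎

&nbsp;

We can now obtain the density of states, by the usual route from volume and resistance (compare [13]). For any nonempty vertex set $Z$,
$$|\Gamma|\,\mathcal N_\Gamma(\mu)\le|Z|+\mu\sum_vR_\Gamma(v,Z).\tag{8}$$
Indeed, deleting the rows and columns of $Z$ from the Laplacian lowers the eigenvalue count by at most $|Z|$. The inverse of the remaining matrix has trace $\sum_vR_\Gamma(v,Z)$.

Let $r=t\ell$, where $t$ is a power of $m$ with exponent in $(0,1)$. Tile the plane by boxes $B(w,r)$. In each component of $F\cap B(w,2r)$ that meets $B(w,r)$, choose a site on $\partial B(w,2r)$. Let $Z$ be the image of the chosen sites.

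These components give disjoint crossings, so there are $\lesssim1$ of them per tile, and $|Z|\lesssim(m/t)^d$. By Lemmas 2 and 3, without shortcuts, $R_\Gamma(v,Z)\lesssim t^\zeta$. For $\Gamma=F$, Lemma 2 suffices. Thus
$$\mathcal N_\Gamma(\mu)\lesssim t^{-d}+\mu t^\zeta .\tag{9}$$
Taking $t^{d+\zeta}=1/\mu$ proves the upper bounds in (a) and (b).

For the lower bounds, Lemma 2 shows that $\gtrsim(m/t)^d$ tiles contain $\gtrsim r^d$ sites of $F$ each. The image of such a tile has $\gtrsim t^d$ vertices. Discard the tiles within $3r\log n$ of a terminal.

Suppose that, for each small $\varepsilon$, every remaining tile carries a function $g$ on $\Gamma$ such that
$$g=1\text{ on the image of the tile},\qquad g=0\text{ outside }B(w,C_\varepsilon r),\qquad\mathcal E_\Gamma(g)\lesssim n^{4\varepsilon}t^{-\zeta}.\tag{10}$$
A fixed fraction of these functions have mutually nonadjacent supports. On their span the Rayleigh quotient is $\lesssim n^{4\varepsilon}t^{-d-\zeta}$. The min–max principle, with $t^{d+\zeta}=n^{5\varepsilon}/\mu$, gives the lower bound in (1). For $\Gamma=F$, the cutoffs of Lemma 2 satisfy (10), and (a) is proved.

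&nbsp;

To check the effect of the transformation on the backbone, we construct (10) on an arbitrary image. The difficulty is that $\Gamma$ may join points that are far apart in $F$. Such places need six arms, so they are sparse, and a cutoff can be flattened around them.

Call $(x,y)\in F^2$ a *close pair* if $|x-y|\le3b\ell$. Call it *$s$-long* if no open path joins $x$ to $y$ in $B(x,s)$. Define
$$t_0=t,\qquad t_{i+1}=t_i^{3/4},\qquad s_i=\ell t_i,$$
and stop at the first $J$ with $t_J\le n^\varepsilon$. The number $J$ is bounded in terms of $\varepsilon$. Let $\Omega_i$ be the set of first members of $s_i$-long close pairs that lie in $B(w,r\log n)$.

The terminals are far away, so each member of such a pair has two open arms. The arms of $x$ are separated from those of $y$ by two closed arms. A point of $\Omega_i$ therefore has six arms from radius $O(\ell)$ to radius $s_i$.

Consider $M+1$ such points for $\Omega_{i+1}$, mutually $4s_{i+1}$ apart, in one box of radius $s_i\log n$. Round their positions to $\ell\mathbb Z^2$. By (4) and independence, the probability that they exist anywhere is at most
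$$Cn^2\big[C(t_i\log n)^2t_{i+1}^{-2.9}\big]^{M+1}\le Cn^2\big[Cn^{-0.175\varepsilon}\log^2n\big]^{M+1}.\tag{11}$$
This tends to zero for a large $M=M(\varepsilon)$. We may assume that no such set exists for any $i<J$.

In particular, $M$ boxes of radius $4s_1\ll r$ cover $\Omega_1$. One of the annuli $A(w;4^jr,2\cdot4^jr)$, $1\le j\le M+1$, is therefore at distance at least $r/2$ from $\Omega_1$. Its cutoff $f_0$ has energy $\lesssim r^{-\zeta}$ and takes equal values on each $s_1$-long close pair.

Suppose that $1\le i<J$ and that $f_{i-1}$ takes equal values on each $s_i$-long close pair. Choose a maximal $4s_{i+1}$-separated set of centers $z\in\Omega_{i+1}$. Let $\chi$ be the maximum of the cutoffs for the annuli $A(z;2s_i,4s_i)$. By (11), each component $W$ of $\bigcup_zB(z,5s_i)$ contains at most $M$ centers.

Take the components of $F\cap W$ that meet $\bigcup_zB(z,4s_i)$. There are $\lesssim1$ of them, since they give disjoint crossings. Group them into classes by merging two whenever they contain the two members of an $s_i$-long close pair. Fix a site $x_*$ in each class, and on that class put
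$$f_i=(1-\chi)f_{i-1}+\chi f_{i-1}(x_*).$$
Elsewhere put $f_i=f_{i-1}$.

An $s_{i+1}$-long close pair with first member in $\Omega_{i+1}$ lies where $\chi=1$. Either it is $s_i$-long, or it is joined inside $W$. In both cases its members lie in one class, so $f_i$ takes equal values on it.

By (7) and the induction hypothesis, the squared oscillation of $f_{i-1}$ on a class is $\lesssim s_i^\zeta\mathcal E(f_{i-1};W^*)$, where $W^*\supset W$ is a box of radius $O(s_i)$. The energy of $\chi$ in $W$ is $\lesssim s_i^{-\zeta}$, and the boxes $W^*$ have bounded overlap. Hence
$$\mathcal E(f_i)\lesssim\mathcal E(f_{i-1}).$$
The sets where the function equals 0 or 1 shrink by only $O(s_i)\ll r$. So $f_i$ also vanishes on all pairs whose first member is outside $B(w,r\log n)$, and the induction continues.

Finally choose $x_v\in\pi^{-1}(v)$ and put $g(v)=f_{J-1}(x_v)$. Each edge of $\Gamma$ gives a close pair. If this pair is $s_J$-long, the edge contributes no energy. Otherwise (7) applies at scale $s_J\le\ell n^\varepsilon$, and the boxes involved overlap $O(n^{2\varepsilon})$ times. Therefore
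$$\mathcal E_\Gamma(g)\lesssim n^{2\varepsilon}(\ell n^\varepsilon)^\zeta r^{-\zeta}\le n^{4\varepsilon}t^{-\zeta}.$$
This gives (10) and proves (b).

&nbsp;

The full cluster behaves differently, because its dead ends nearly touch one another on every scale. The six-arm bound now shows that its bottlenecks are bypassed. Gains from shortcuts on many scales have been used for chemical distances [14] and for the resistance of branching random walk [15]. Here the current may avoid the places where a gain is available, and we handle this by reweighting the network.

**Lemma 4.** *For each $p_0>0$ there are $M,T,\rho_0$ such that, for $\rho\ge\rho_0$, the following holds on an event of probability at least $1-p_0$ determined by $A=A(g;\rho,2\rho)$.*

*There is a set $S\subset A$ of at most $M$ open sites, and a set $D\subset B(g,2\rho)$ of open sites that includes all those of $B(g,\rho)$. Every open neighbor of $D$ lies in $D\cup S$.*

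*For each $v\in S$ there are sites $y,y'$, joined to $v$ in $A$, with $|y-y'|\le2$ and*
$$|V(y)-V(y')|\ge|I_v|\,q(\rho)/(T\omega).\tag{12}$$
*Here the bonds may have any conductances that lie in $[\omega/e,e\omega]$ on $A$. The potential $V$ is any that obeys Kirchhoff's law on $A$, and $I_v$ is the current from $v$ into $D$.*

*Proof.* Call an open site $v$ a *neck* in a box around it if the other open sites of the box split into two sides with no bond between them, and each side contains a path from a neighbor of $v$ to the boundary. Suppose that an annulus around $v$ in this box does not have six arms. Then two things hold.

**(N1)** The annulus contains sites $y,y'$ on opposite sides, with $|y-y'|\le2$, each joined to $v$ within its side.

Indeed, the two paths give distinct crossing clusters of the annulus. In each of the two regions between them, each cluster is bordered by a closed crossing. If no closed site touches both clusters, these four crossings are disjoint, and there are six arms.

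**(N2)** On one side, a single site $u$ meets every open crossing of the annulus.

Otherwise Menger's theorem gives two disjoint open crossings on each side, and two closed crossings separate the sides.

In (N2), the sites of that side reachable from $v$ without passing $u$ form a *link*. It lies inside the outer boundary of the annulus. It is attached to the rest of the network only at $v$ and $u$, and it carries all the current passing through $v$.

Now choose $M$ so that, with probability close to one, the middle third of $A$ has at most $M$ disjoint open crossings. Put $h=\rho/(3M+6)$ and $A_i=A(g;\rho+ih,2\rho-ih)$ for $1\le i\le M+2$.

Choose $\sigma_0=h/2$ and successively $\sigma_1,\dots,\sigma_{M+6}$, each a sufficiently small fixed multiple of $\rho$. Put $\mathcal A_j(v)=A(v;\sigma_{j+1},\sigma_j/10)$. By (4), the probability that $\mathcal A_j(v)$ has six arms for some $v\in A_1$ is at most
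$$C(\rho/\sigma_{j+1})^2(\sigma_{j+1}/\sigma_j)^{2.9},$$
which can be made as small as we wish. We exclude these events. Using (T2), we also require that sites at distance at least $\sigma_{M+6}$ have resistance at least $q(\rho)/T'$ in $A$, with $T'$ large.

The maximal number of disjoint open crossings of $A_i$ is nondecreasing in $i$ and at most $M$. So it is the same for some $A_i$ and $A_{i+1}$. Let $S$ be a smallest set blocking the open crossings of $A_{i+1}$. Let $D$ consist of the open sites joined to the inner box of $A_{i+1}$ without meeting $S$.

There are $|S|$ disjoint crossings of $A_i$, and each contains exactly one $v\in S$. Such a crossing lies in $D$ before $v$ and outside $D$ after $v$. It reaches distance $h$ from $v$ in both directions.

Suppose two sites $v,v'\in S$ were within $\sigma_{M+1}$ of each other. One of $\mathcal A_0(v),\dots,\mathcal A_M(v)$ is free of $S$. It would have two open crossings in $D$ and two outside $D$, separated by two closed crossings. This is excluded. So each $v\in S$ is a neck in $B(v,\sigma_{M+1})$, with $D$ providing one side.

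Apply (N2) in $\mathcal A_{M+1}(v)$, $\mathcal A_{M+2}(v)$ and $\mathcal A_{M+3}(v)$. Two of the resulting sites lie on the same side. Call the inner one $u$ and the outer one $u^*$. The link from $v$ to $u^*$ contains $u$ and the link from $v$ to $u$. The site $u$ is itself a neck in $B(u,\sigma_{M+4}/2)$, with the inner link providing one side. This box contains neither $v$ nor $u^*$.

Apply (N1) in $\mathcal A_{M+4}(u)$ to obtain $y,y'$. Apply (N2) in the smaller annulus $\mathcal A_{M+5}(u)$ to obtain a link from $u$ to a site $u'$.

The link from $v$ to $u^*$ is now a series of three two-terminal networks, each carrying current $|I_v|$. The middle one joins $u$ and $u'$, and is too small to contain $y$ or $y'$. Since $y$ and $y'$ lie on opposite sides of $u$, one belongs to the first network and the other to the third. The maximum principle gives
$$|V(y)-V(y')|\ge|V(u)-V(u')|\ge|I_v|\,q(\rho)/(eT'\omega).\qquad∎$$

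**Proposition.** *There is an absolute $\delta\in(0,3/4)$ with the following property. For $r=t\ell\le n$ with $t$ large, there is an event of probability at least $1-Ct^{-7}$, determined by $B(w,r\log n)$, on which the following holds. If $x\in B(w,r)$ and $x'\in\partial B(w,2r)$ are joined in $B(w,2r)$, one can add shortcuts to their cluster, mutually at least $\ell$ apart, so that the resulting network $G$ satisfies*
$$R_G(x,x')\le Ct^{-\delta}X(B(w,2r)).\tag{13}$$

*Proof.* Put $\Lambda=2^{12}$ and $r_j=r\Lambda^{-j}$. Let $K$ be the largest integer with $r_K\ge\max(\ell,\rho_0)$, so that $\Lambda^K\ge t/C$.

For $g\in r_j\mathbb Z^2$, put $B_g=B(g,2^{10}r_j)$. Let $Y_g$ be the largest resistance in $B_g$ between two sites that are joined in $B(g,256r_j)$ and connected to $\partial B_g$. Call $g$ *good* if $Y_g\le T_1q(r_j)$ and the event of Lemma 4 holds around $g$ for each $\rho\in\{8r_j,32r_j,128r_j\}$.

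*Step 1: every point is good on most scales.* Fix a point $z$, and let $g_j$ be the nearest point of $r_j\mathbb Z^2$. The annuli belonging to different $j$ are disjoint. So the events of Lemma 4 fail for at least $K/4$ indices with probability at most $2^K(3p_0)^{K/4}$. Fix $p_0$ so that this is at most $\Lambda^{-10K}$.

For dyadic $s>r_K$, cover $A(z;s/2,s)$ by the central halves of boundedly many boxes of radius $s/16$. For $s=r_K$, cover all of $B(z,s)$ in the same way. Let $W_s$ be the sum of $X$ over these boxes, divided by $q(s)$. The $W_s$ have bounded moments of all orders and split into four independent families. As in (5), Lemma 1(ii) gives
$$Y_{g_j}\le Cq(r_j)\sum_{r_K\le s\le2^9r_j}(s/r_j)^aW_s .$$

Thus $Y_{g_j}>T_1q(r_j)$ requires $W_s>cT_1(r_j/s)^{a/2}$ for some $s\le2^9r_j$. A given $s$ can cause this for at most
$$\Delta_s=C(1+\log W_s)\,\mathbf 1\{W_s>c'T_1\}$$
indices $j$. For any $\beta$, a large $T_1$ makes $\mathbb Ee^{4\beta\Delta_s}\le2$. There are at most $12K+10$ values of $s$, so Hölder's and Markov's inequalities give
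$$\mathbb P\Big(\sum_s\Delta_s\ge K/4\Big)\le2^{3K+3}e^{-\beta K/4}.$$
Fix $\beta$, and then $T_1$, so that this is at most $\Lambda^{-10K}$.

Take a union bound over the $O(K^2\Lambda^{2K})$ points $z\in r_K\mathbb Z^2$ in $B(w,(K+3)r)$. Except with probability $Ct^{-7}$, every point of $B(w,(K+2)r)$ is then within $r_j$ of a good point of $r_j\mathbb Z^2$ for at least $K/2$ indices $j\in\{1,\dots,K\}$. This is the event of the Proposition.

*Step 2: weights.* Let $\varphi_j:\mathbb R^2\to[0,1]$ be $(1/r_j)$-Lipschitz, equal to 1 within $r_j$ of a good point of $r_j\mathbb Z^2$, and zero farther than $2r_j$ from all such points. For a constant $\theta\le2^{-11}$ to be chosen, put
$$\omega_j=\exp\Big(-\theta\operatorname{dist}(\cdot,B(w,2r))/r-\theta\sum_{i=1}^j\varphi_i\Big).$$
Then $\log\omega_j$ is $(2\theta/r_j)$-Lipschitz, so on $B_g$ the weight is within a factor $e$ of $\omega=\omega_j(g)$. By Step 1, $\omega_K\le e^{-\theta K/2}$ everywhere.

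We construct networks $G_0\subset G_1\subset\dots\subset G_K$, where $G_0$ is the cluster and the shortcuts of $G_j$ are mutually at least $r_j$ apart. Let $R_j$ be the resistance between $x$ and $x'$ in $G_j$ when each conductance is multiplied by the value of $\omega_j$ at the midpoint of its bond. Then $R_0\le X(B(w,2r))$.

Given $G_{j-1}$, apply the weights $\omega_j$. Let $V$ be the potential of the unit current from $x$ to $x'$, and let $R'$ be its energy. Let $p$ be the average of $\varphi_j$ with respect to the energy dissipated in the bonds. Use $V$ as a test function for the weights $\omega_{j-1}\le(1+2\theta\varphi_j)\omega_j$. This gives
$$R'\le(1+2\theta p)R_{j-1}.\tag{14}$$

*Step 3: the gain on one scale.* Let $g$ be good. The box $B_g$ meets at most one earlier shortcut and contains at most one of $x,x'$. So one of its three annuli is at distance at least $r_j$ from all of these. Apply Lemma 4 to that annulus.

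Let $E_g$ be the energy in the bonds and shortcuts touching $D$, and let $E'_g$ be the energy in $B_g$. Let $I$ be the largest $|I_v|$. We may assume $E_g>0$.

Consider the network formed by the bonds and shortcuts touching $D$. Its energy is the sum, over its sources, of injected current times potential. In each component the injected currents sum to zero. Their absolute values total at most $2MI$, because at most one source lies outside $S$.

Each component consists of at most two open-connected pieces and one shortcut. Since $Y_g\le T_1q(r_j)$ and $q(\ell)\le Cq(r_j)$, the squared oscillation of $V$ on it is at most $Cq(r_j)E'_g/\omega$. Therefore
$$E_g^2\le CI^2q(r_j)E'_g/\omega .\tag{15}$$

Add the shortcut $yy'$ belonging to the largest $|I_v|$. There is a unit circulation through it, supported in $B_g$, with energy at most $Cq(r_j)/\omega$. Its inner product with the existing current, in the energy norm, is $\pm(V(y)-V(y'))$. By (12) and (15), adding the best multiple of this circulation lowers the energy by at least
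$$\frac{c\,\omega\,|V(y)-V(y')|^2}{q(r_j)}\ge\frac{cI^2q(r_j)}{\omega}\ge\frac{cE_g^2}{E'_g}.$$

We have $\sum_gE_g\ge pR'$ and $\sum_gE'_g\le CR'$. By Cauchy–Schwarz, these gains sum to at least $cp^2R'$.

Split the grid into boundedly many classes within which the boxes $B_g$ are disjoint, and add only the shortcuts of the best class. This defines $G_j$ and preserves the required separation. The circulations have disjoint supports, so their gains add:
$$R_j\le(1-\kappa p^2)R',\tag{16}$$
where $\kappa>0$ is absolute and does not depend on $\theta$.

*Step 4: conclusion.* Whatever the value of $p$, (14) and (16) give
$$R_j\le e^{2\theta p-\kappa p^2}R_{j-1}\le e^{\theta^2/\kappa}R_{j-1}.$$
Take $\theta=\min(\kappa/4,2^{-11})$ and $G=G_K$. Removing the weights gives
$$R_G(x,x')\le e^{-\theta K/2}R_K\le e^{-\theta K/4}R_0 .$$
This is (13), with $\delta=\theta/(4\log\Lambda)$. ∎

To prove (c), return to (8) with the same set $Z$. Assign each vertex $v$ to the tile containing a fixed preimage of $v$. Call a tile exceptional if the event of the Proposition fails for it. For vertices of the other tiles, (13) and Lemmas 2 and 3 give
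$$R_\Gamma(v,Z)\lesssim t^{\zeta-\delta}.$$

An exceptional tile that meets $F$ has an open arm from radius $r\log n$ to radius $n^{1-\varepsilon}$. This arm is independent of the tile being exceptional. By (4) and Markov's inequality, there are $\lesssim(m/t)^dt^{-7}$ such tiles. Each has $\lesssim t^d$ vertices, with $R_\Gamma(v,Z)\lesssim t^\zeta$, so their total contribution is negligible. Hence (9) improves to
$$\mathcal N_\Gamma(\mu)\lesssim t^{-d}+\mu t^{\zeta-\delta}.$$
Taking $t^{d+\zeta-\delta}=1/\mu$ gives (2) and completes the proof of the Theorem.

&nbsp;

In summary, the spectral test of [3] is valid for the planar backbone. It returns the value given by the scaling relation, for every catalogue that resolves the backbone at the chosen mesh. The untransformed full cluster, however, is the wrong reference for the alternative. After the same transformation the cluster has a strictly larger spectral dimension, so the test separates the two hypotheses by more than $d_s^P-d_s^B$. This also proves, for the triangular lattice, the change of universality class suggested in [5].

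We have analyzed no new seismic data, and our proofs do not extend to three dimensions. The constant $\delta$ is not explicit, and for the cluster image we prove an inequality, not the existence of an exponent. The simulations of [5] give $d_s\approx2.0$ for loop-enhanced clusters in three dimensions. If that value also describes coarse-grained clusters, the measured $1.19\pm0.13$ would reject the full cluster far more firmly than the comparison with 1.33 does. This last inference remains to be proved.

**REFERENCES**

[1] M. Sahimi, M. C. Robertson and C. G. Sammis, Phys. Rev. Lett. **70** (1993) 2186.

[2] M. C. Robertson, C. G. Sammis, M. Sahimi and A. J. Martin, J. Geophys. Res. **100** (1995) 609.

[3] H. Nakanishi, M. Sahimi, M. C. Robertson, C. C. Sammis and M. D. Rintoul, J. Phys. I France **3** (1993) 733; cond-mat/9212004.

[4] T. Grossman and A. Aharony, J. Phys. A **20** (1987) L1193; M. Aizenman, B. Duplantier and A. Aharony, Phys. Rev. Lett. **83** (1999) 1359.

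[5] H. Nakanishi, *Effect of loops on the vibrational spectrum of percolation network*, cond-mat/9301001.

[6] P. Nolin, W. Qian, X. Sun and Z. Zhuang, *Backbone exponent for two-dimensional percolation*, arXiv:2309.05050.

[7] I. Đanković, M. Markering, J. Miller and Y. Yuan, *The scaling limit of random walk and the intrinsic metric on planar critical percolation*, arXiv:2604.14122.

[8] X. Li, R. Liu and Y. Peres, *Random walk on an induced component of the uniform spanning forest*, arXiv:2611.34095.

[9] G. F. Lawler, O. Schramm and W. Werner, Electron. J. Probab. **7** (2002), no. 2.

[10] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016).

[11] S. Smirnov and W. Werner, Math. Res. Lett. **8** (2001) 729.

[12] P. Nolin, Electron. J. Probab. **13** (2008) 1562.

[13] T. Kumagai and J. Misumi, J. Theoret. Probab. **21** (2008) 910.

[14] M. Damron, J. Hanson and P. Sosoe, Comm. Pure Appl. Math. **74** (2021) 679.

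[15] A. A. Járai and A. Nachmias, Commun. Math. Phys. **331** (2014) 67.

[16] P. Grassberger, Physica A **262** (1999) 251.

**TABLES**

Table 1: Spectral dimensions before and after the transformation. The formulas are proved above. The decimal values use the numerical estimate $\zeta\approx0.9826$ of [16].

| Set | $d_s$ (original) | $d_s$ (transformed) |
|---|---|---|
| Backbone | $2d_B/(d_B+\zeta)\approx1.252$ | $2d_B/(d_B+\zeta)$ |
| Full cluster | $2d_P/(d_P+\zeta)\approx1.317$ | at least $2d_P/(d_P+\zeta-\delta)$, with $\delta>0$ |
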